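\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the high-dimensional CLT in $\W_2$ distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Consider $n$ independent mean-zero random vectors in $\R^d$ of norm
  at most $\beta$, with a common covariance. Zhai proved that their
  normalized sum is within $5\sqrt{d}\beta(1 + \log n)/\sqrt{n}$ of a
  Gaussian in quadratic transportation distance. We give a short and
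  elementary proof, which improves the constant and allows the
  covariances to differ. It consists of one interpolation and one
  second moment computation, in which a Gaussian change of measure is
  used to delete a summand. In an appendix, a variant of the argument
  recovers the recent logarithm-free bound of Fang, Su, Wang, and Wang.
\end{abstract}

\section{Introduction}

By the Berry--Esseen theorem, a normalized sum of $n$ bounded
i.i.d.\ random variables is Gaussian up to an error of order
$n^{-1/2}$. For vectors in $\R^d$, one would also like to know how the
error grows with $d$, and the answer depends on how it is measured.
Much of the literature compares probabilities of convex sets (see
e.g.\ Bentkus \cite{Be03}). We will be concerned with the
\emph{quadratic transportation distance}
\[ \W_2(X, Y) = \inf \|X' - Y'\|_{L^2}, \qquad
   \|V\|_{L^2} = \left( \E \|V\|^2 \right)^{1/2}, \]
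where the infimum is over all couplings $(X', Y')$ of the laws of $X$
and $Y$.

Improving on a bound of Valiant and Valiant \cite{VV10} for $\W_1$
distance, Zhai \cite[Theorem 1.1]{Z18} showed that if the summands are
independent, have mean zero and a common covariance, and are bounded in
norm by $\beta$, then the $\W_2$ distance to the Gaussian is at most
$5\sqrt{d}\beta(1 + \log n)/\sqrt{n}$. He also showed that lattice
examples rule out any rate better than $\sqrt{d}\beta/\sqrt{n}$. The
purpose of this paper is to give a simple proof of his theorem, in the
following form.

\begin{theorem} \label{thm:main}
  Suppose that $X_1, \ldots, X_n$ are independent $\R^d$-valued random
  variables with $\E X_i = 0$ and $\|X_i\| \le \beta$ almost surely.
  Write $S_n = \frac{1}{\sqrt{n}} \sum_{i=1}^n X_i$, and let $Z$ be a
  centered Gaussian with the same covariance as $S_n$. Then,
  \[ \W_2(S_n, Z) \le \frac{\sqrt{d}\beta \, (3 + \log(n + 1))}{\sqrt{n}}. \]
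\end{theorem}

Since $3 + \log(n+1) \le 5(1 + \log n)$ for all $n \ge 1$, this
contains Zhai's theorem. The covariances of the $X_i$ may be singular
and need not be equal.

The logarithm is now known to be unnecessary. Eldan, Mikulincer, and
Zhai \cite{EMZ20} reduced it to $\sqrt{\log n}$, and Bonis \cite{Bo20}
removed it for identity covariance. Recently, Fang, Su, Wang, and Wang
\cite[Corollary 2.1]{FSWW26} obtained the bound
$4\sqrt{d}\beta/\sqrt{n}$ for every covariance, and Ruan \cite{R26}
refined their result. At the price of introducing Brownian motion, our
method also gives a short proof of a bound of this kind.

\begin{proposition} \label{prop:no-log}
  In the setting of Theorem \ref{thm:main}, we have
  $\W_2(S_n, Z) \le \sqrt{8d}\,\beta/\sqrt{n}$.
\end{proposition}

This is proved in the appendix and plays no part in the proof of
Theorem \ref{thm:main}.

\subsection{Comparison with earlier proofs}

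The proof in \cite{Z18} replaces the summands by Gaussians one at a
time. It requires an anisotropic version of Talagrand's inequality,
detailed estimates for a density and its marginals, and an induction on
both $n$ and $d$ to handle directions of small variance. The proof in
\cite{EMZ20} is based on a multidimensional Skorokhod embedding,
together with a tail bound for its stopping time and an inequality for
matrix square roots. The proofs in \cite{FSWW26} and \cite{R26} build a
coupling by stochastic calculus. They estimate its cost using a
truncated exchangeable pair, an expansion in Hermite tensors, and
Bessel's inequality. Our proof of Theorem \ref{thm:main} uses none of
these tools.

The closest precedent is the work of Bonis \cite{Bo20}, which builds on
\cite{OV00} and \cite{LNP15}. From it we take the general plan: write
the velocity of a Gaussian interpolation as a conditional expectation,
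subtract something whose conditional expectation is zero, and apply
Jensen's inequality. In \cite[\S 4]{Bo20}, the quantity subtracted is a
Hermite series built from an exchangeable pair, and this series is the
expansion of a Gaussian likelihood ratio. Related estimates for a single
vector plus a Gaussian appear in \cite[\S 2.1]{FKS26} and
\cite[Lemma 2]{M26}; the latter also uses resampling to make the
interpolation independent of that vector.

Our simplification has two sources. First, we use the likelihood ratio
to delete a summand, and we never expand it. The error for the whole
sum is then one explicit double sum, computed by a two-copy Gaussian
identity of the kind used in \cite[Lemma 4.1]{Z18}. Second, our
interpolation keeps Gaussian noise of size at least $\beta$ in every
direction. As a result, nothing has to be truncated, and small
eigenvalues need no separate treatment.

\subsection{Idea of the proof}

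Take $\beta = 1$, and let $S = X_1 + \cdots + X_n$ have covariance $C$.
Adding an independent standard Gaussian $G$ moves $S$ by only
$\sqrt{d}$ in $L^2$, which we can afford. We join $S + G$ to a Gaussian
by the path of constant covariance
\begin{equation} \label{eq:path}
  F_t = tS + B_t G, \qquad B_t = \left( I + (1 - t^2) C \right)^{1/2},
  \qquad 0 \le t \le 1.
\end{equation}
The velocity $\dot F_t$ is large, but the law of $F_t$ responds only to
its conditional expectation given $F_t$. Indeed, a standard
transportation inequality (Proposition \ref{prop:transport}) says that
\begin{equation} \label{eq:transport}
  \W_2(F_0, F_1) \le \int_0^1 \big\| \E( \dot F_t \mid F_t ) \big\|_{L^2} \, dt.
\end{equation}
The integrand is controlled by the following key lemma.

\begin{lemma} \label{lem:key}
  Let $X_1, \ldots, X_n$ be independent mean-zero random vectors with
  $\|X_i\| \le 1$, let $S$ be their sum, and let $C = \Cov(S)$. Let $G$
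  be a standard Gaussian independent of the $X_i$. For a symmetric
  matrix $T$ of operator norm at most $1$, set $K = TCT$. Then,
  \[ \big\| \E( S - CTG \mid TS + G ) \big\|_{L^2}^2 \le 2 \tr K + \tr K^2. \]
\end{lemma}

To see why this should hold, observe that shifting $G$ by $-TX_i$
deletes the $i$-th summand from $TS + G$. If $L_i$ is the likelihood
ratio of this shift, then $X_i L_i$ has conditional mean zero, so we may
replace $S$ by $\sum_i X_i (1 - L_i)$. To first order the latter is
$\sum_i X_i X_i^\top T G$, which is close to $CTG$ by the law of large
numbers.

\subsection{Organization of the paper}

Section \ref{sec:main-proof} deduces Theorem \ref{thm:main} from
\eqref{eq:transport} and Lemma \ref{lem:key}. These two ingredients are
proved in Sections \ref{sec:transport} and \ref{sec:lemma-proof},
respectively. Section \ref{sec:appendix} is an appendix containing the
proof of Proposition \ref{prop:no-log}.

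\section{Proof of Theorem \ref{thm:main}} \label{sec:main-proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By scaling we may take $\beta = 1$, so that the eigenvalues of $C$
  lie in $[0, n]$. Define $F_t$ by \eqref{eq:path}, and let
  $T_t = t B_t^{-1}$. This matrix is symmetric and has operator norm at
  most $1$. Since $\dot B_t = -t C B_t^{-1}$, we have
  \[ \dot F_t = S - C T_t G, \qquad B_t^{-1} F_t = T_t S + G. \]
  Thus, $\E(\dot F_t \mid F_t)$ is exactly the conditional expectation
  in Lemma \ref{lem:key}, with $T = T_t$. Each eigenvalue of
  $T_t C T_t$ has the form
  \[ \frac{t^2 c}{1 + (1 - t^2) c} \le \frac{n}{1 + (1 - t) n} =: k_t
     \qquad (0 \le c \le n), \]
  so the lemma gives
  $\| \E(\dot F_t \mid F_t) \|_{L^2}^2 \le d (2 k_t + k_t^2) \le d (1 + k_t)^2$.
  By \eqref{eq:transport},
  \[ \W_2(F_0, F_1) \le \sqrt{d} \int_0^1 (1 + k_t) \, dt
     = \sqrt{d} \, (1 + \log(n + 1)). \]
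  Finally, $F_1 = S + G$, while $F_0$ has the law of $\sqrt{n} Z + G$
  with $Z$ independent of $G$. As $\|G\|_{L^2} = \sqrt{d}$, the
  triangle inequality yields
  $\W_2(S, \sqrt{n} Z) \le \sqrt{d} \, (3 + \log(n+1))$. Dividing by
  $\sqrt{n}$ finishes the proof.
\end{proof}

\section{A transportation inequality} \label{sec:transport}

Inequality \eqref{eq:transport} is an instance of the easy half of the
Benamou--Brenier formula \cite{BB00} (see \cite[Chapter 8]{AGS08}). The
formulation in terms of conditional expectations is familiar from
\cite{AV22} and \cite{Li22}. In our setting everything is smooth, and
the usual proof takes only a few lines.

\begin{proposition} \label{prop:transport}
  Let $S$ be a bounded random vector, $G$ an independent standard
  Gaussian, and $(B_t)_{0 \le t \le 1}$ a smooth path of positive
  definite matrices. Then $F_t = tS + B_t G$ satisfies
  \eqref{eq:transport}.
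\end{proposition}

\begin{proof}
  By Bayes' formula, $m_t(x) = \E(S \mid F_t = x)$ is smooth in
  $(t, x)$, and its derivative in $x$ is
  $t \Cov(S \mid F_t = x) B_t^{-2}$, which is bounded. Hence,
  \[ v_t(x) := \E(\dot F_t \mid F_t = x)
     = m_t(x) + \dot B_t B_t^{-1} (x - t \, m_t(x)) \]
  is smooth and uniformly Lipschitz in $x$. Let $\Phi_{s,t}$ be the
  flow of the equation $\dot x = v_t(x)$ from time $s$ to time $t$.

  Fix $t$ and a smooth compactly supported $\phi$. The functions
  $\phi_s = \phi \circ \Phi_{s,t}$ have bounded derivatives and satisfy
  $\partial_s \phi_s + \ip{v_s}{\nabla \phi_s} = 0$, so
  \[ \frac{d}{ds} \E \phi_s(F_s)
     = \E \ip{\dot F_s - v_s(F_s)}{\nabla \phi_s(F_s)} = 0. \]
  Comparing $s = 0$ with $s = t$, we see that $x_t = \Phi_{0,t}(F_0)$
  has the same law as $F_t$. Therefore,
  \[ \W_2(F_0, F_1) \le \|x_1 - x_0\|_{L^2}
     \le \int_0^1 \|v_t(x_t)\|_{L^2} \, dt
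     = \int_0^1 \|v_t(F_t)\|_{L^2} \, dt. \qedhere \]
\end{proof}

\section{Proof of Lemma \ref{lem:key}} \label{sec:lemma-proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
  Write $Y = TS + G$ and $\Sigma_i = \Cov(X_i)$, and define
  \[ h_i = T X_i, \qquad q_{ij} = \ip{h_i}{h_j}, \qquad
     L_i = \exp\left( -\ip{h_i}{G} - \tfrac{1}{2} \|h_i\|^2 \right). \]
  Let $\E_G$ denote expectation over $G$ alone. Completing the square
  gives
  \begin{equation} \label{eq:shift}
    \E_G \, L_i \phi(G) = \E_G \, \phi(G - h_i).
  \end{equation}
  Since $Y - h_i$ is independent of $X_i$, it follows that for every
  bounded measurable $\phi$,
  \[ \E \, X_i L_i \phi(Y) = \E \, X_i \phi(Y - h_i) = 0. \]
  In other words, $\E(X_i L_i \mid Y) = 0$. Setting
  $U = \sum_i X_i (1 - L_i)$, we get $\E(S \mid Y) = \E(U \mid Y)$, and
  by Jensen's inequality it suffices to bound $\E \|U - CTG\|^2$.

  This can be computed exactly. From \eqref{eq:shift},
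  \[ \E_G \, (1 - L_i) G = h_i, \qquad
     \E_G \, (1 - L_i)(1 - L_j) = e^{q_{ij}} - 1. \]
  The first identity shows that
  $\E \ip{U}{CTG} = \tr(C T^2 C) = \E \|CTG\|^2$, and the second then
  gives
  \[ \E \|U - CTG\|^2
     = \sum_{i,j} \E \, \ip{X_i}{X_j} (e^{q_{ij}} - 1) - \tr(C T^2 C). \]
  The trace absorbs the linear part of the off-diagonal terms: by
  independence, and because $\tr(\Sigma_i T^2 \Sigma_i) \ge 0$,
  \[ \sum_{i \ne j} \E \, \ip{X_i}{X_j} q_{ij}
     = \sum_{i \ne j} \tr(\Sigma_i T^2 \Sigma_j) \le \tr(C T^2 C). \]
  Now, $|\ip{X_i}{X_j}| \le 1$ and $|q_{ij}| \le 1$, and for
  $|q| \le 1$ we have $0 \le e^q - 1 - q \le q^2$. Thus,
  \begin{align*}
    \E \|U - CTG\|^2
    &\le \sum_i \E \, \|X_i\|^2 (e^{q_{ii}} - 1)
       + \sum_{i \ne j} \E \, \ip{X_i}{X_j} (e^{q_{ij}} - 1 - q_{ij}) \\
    &\le 2 \sum_i \E q_{ii} + \sum_{i \ne j} \E q_{ij}^2 .
  \end{align*}
  The matrices $K_i = \Cov(h_i)$ sum to $K$. Hence
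  $\sum_i \E q_{ii} = \tr K$ and
  $\sum_{i \ne j} \E q_{ij}^2 = \sum_{i \ne j} \tr(K_i K_j) \le \tr K^2$,
  which proves the lemma.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Appendix} \label{sec:appendix}

To prove Proposition \ref{prop:no-log} we make two changes. Following
\cite{FSWW26}, we replace \eqref{eq:transport} by a coupling whose
\emph{squared} cost is an integral over time. Also, instead of deleting
a summand, we move it halfway towards an independent copy, which cancels
the contribution of third moments. The coupling, the independent copies,
and the use of Bessel's inequality are all present in \cite{FSWW26}.
The difference is that the square root of a likelihood ratio and the
Gaussian Poincar\'e inequality take the place of truncation and Hermite
series.

\subsection{A Brownian coupling}

The next lemma is a form of \cite[Proposition 3.2]{FSWW26}; see also
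\cite{Le13}, \cite{EMZ20}, and \cite[\S 3]{R26}. We include a direct
proof.

\begin{lemma} \label{lem:coupling}
  Let $\xi$ be a bounded random vector with mean zero and identity
  covariance, let $(b_s)$ be an independent standard Brownian motion in
  $\R^d$, and put $y_s = s\xi + b_s$. Then there is a standard Gaussian
  $\zeta$ such that, for all $u \in \R^d$,
  \[ \E \ip{u}{\xi - \zeta}^2 = \int_0^\infty \frac{2 M_u(s)}{(1+s)^3} \, ds,
     \qquad
     M_u(s) = \E \left[ \E\big( \ip{u}{\xi - b_s} \mid y_s \big)^2 \right]. \]
\end{lemma}

\begin{proof}
  Let $m_s = \E(\xi \mid y_s)$. The bridge
  $(y_r - \frac{r}{s} y_s)_{r \le s}$ is independent of $(\xi, y_s)$,
  so $m_s$ is also the conditional mean of $\xi$ given
  $(y_r)_{r \le s}$. Consequently,
  \[ w_s := y_s - \int_0^s m_r \, dr = b_s + \int_0^s (\xi - m_r) \, dr \]
  is a continuous martingale in the filtration of $y$, with quadratic
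  covariation $sI$. By L\'evy's characterization it is a Brownian
  motion, so $\zeta = \int_0^\infty (1+s)^{-1} \, dw_s$ is a standard
  Gaussian.

  We may assume $\|u\| = 1$. Since $b$ is independent of $\xi$,
  \[ \E \ip{u}{\xi} \ip{u}{\zeta}
     = \int_0^\infty \frac{\E \ip{u}{\xi} \ip{u}{\xi - m_s}}{1+s} \, ds
     = \int_0^\infty \frac{\E \ip{u}{\xi - m_s}^2}{1+s} \, ds. \]
  The vector $\xi - \frac{y_s}{1+s} = \frac{\xi - b_s}{1+s}$ has
  covariance $\frac{1}{1+s} I$. Splitting off its conditional mean
  given $y_s$, we obtain
  \[ \frac{1}{1+s} = \E \ip{u}{\xi - m_s}^2 + \frac{M_u(s)}{(1+s)^2}. \]
  The lemma follows on substituting these two identities into
  $\E \ip{u}{\xi - \zeta}^2 = 2 - 2 \E \ip{u}{\xi} \ip{u}{\zeta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:no-log}}

\begin{proof}
  Let $S = \sum_i X_i$ and $C = \Cov(S)$. After restricting to the
  range of $C$, we may assume that $C$ is invertible. We apply Lemma
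  \ref{lem:coupling} to $\xi = C^{-1/2} S$. Let $(X_i')$ be an
  independent copy of $(X_i)$, also independent of the Brownian motion,
  and put $D_i = C^{-1/2}(X_i - X_i')$. The $D_i$ are independent and
  symmetric, and $\sum_i \E D_i D_i^\top = 2I$.

  Fix $u$ and $s > 0$, abbreviate $b = b_s$ and $y = y_s$, and define
  \[ a_i = \ip{u}{D_i}, \qquad r_i = \tfrac{s}{8} \|D_i\|^2, \qquad
     \Lambda_i = \exp\left( -\tfrac{1}{2} \ip{D_i}{b} - 2 r_i \right). \]
  As in \eqref{eq:shift}, we have
  $\E_b \, \Lambda_i \phi(b) = e^{-r_i} \E_b \, \phi(b - \frac{s}{2} D_i)$,
  and also $\E_b \Lambda_i^2 = 1$. Exchanging $X_i$ with $X_i'$ changes
  the sign of $a_i$ but fixes $r_i$ and $y - \frac{s}{2} D_i$. Hence
  $\E(a_i \Lambda_i \mid y) = 0$. Since $\E(X_i' \mid y) = 0$ as well,
  Jensen's inequality gives
  \[ M_u(s) \le \E R^2, \qquad R = \sum_i a_i (1 - \Lambda_i) - \ip{u}{b}. \]
  Note that $\E R = 0$, so $\E R^2 = \E \Var(R \mid b) + \Var g(b)$,
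  where $g(b) = \E(R \mid b)$. Given $b$, the terms of the sum are
  independent, so
  \begin{equation} \label{eq:variance}
    \E \Var(R \mid b) \le \sum_i \E \, a_i^2 (1 - \Lambda_i)^2
    = 2 \sum_i \E \, a_i^2 (1 - e^{-r_i}) \le 2 \sum_i \E \, a_i^2 r_i.
  \end{equation}

  Next, using $\sum_i \E a_i D_i = 2u$ and the symmetry of $D_i$, we find
  \[ \nabla g(b) = \frac{1}{2} \sum_i \E\big( a_i D_i (\bar\Lambda_i - 1) \mid b \big),
     \qquad \bar\Lambda_i = e^{-2 r_i} \cosh\left( \tfrac{1}{2} \ip{D_i}{b} \right). \]
  For each unit vector $v$ we have $\sum_i \E \ip{v}{D_i}^2 = 2$.
  Applying Cauchy--Schwarz to $\ip{v}{\nabla g(b)}$ and maximizing over
  $v$ therefore gives
  $\|\nabla g(b)\|^2 \le \frac{1}{2} \sum_i \E( a_i^2 (\bar\Lambda_i - 1)^2 \mid b )$.
  With $z = e^{-r_i}$, we have $\E_b \bar\Lambda_i = z$ and
  $\E_b \bar\Lambda_i^2 = \frac{1}{2}(1 + z^4)$, so
  \[ \E_b (\bar\Lambda_i - 1)^2 = \tfrac{1}{2} (1 - z)^2 (3 + 2z + z^2)
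     \le 3 \min(1, r_i^2). \]
  The Gaussian Poincar\'e inequality,
  $\Var g(b) \le s \, \E \|\nabla g(b)\|^2$, and \eqref{eq:variance} now
  yield
  \[ M_u(s) \le \sum_i \E \, a_i^2 \left( 2 r_i + \tfrac{3}{2} s \min(1, r_i^2) \right). \]

  It remains to integrate in $s$. We have
  \[ \int_0^\infty \frac{4 r_i}{(1+s)^3} \, ds = \frac{1}{4} \|D_i\|^2, \qquad
     \int_0^\infty \frac{3 s \min(1, r_i^2)}{(1+s)^3} \, ds
     \le 3 \int_0^\infty \frac{\min(1, r_i^2)}{s^2} \, ds = \frac{3}{4} \|D_i\|^2. \]
  Thus, Lemma \ref{lem:coupling} gives
  $\E \ip{u}{\xi - \zeta}^2 \le \sum_i \E \ip{u}{D_i}^2 \|D_i\|^2$.
  Summing this over the columns $u$ of $C^{1/2}$,
  \[ \E \|S - C^{1/2} \zeta\|^2 \le \sum_i \E \, \|X_i - X_i'\|^2 \|D_i\|^2
     \le 4 \beta^2 \cdot 2d. \]
  Since $C^{1/2} \zeta$ has the law of $\sqrt{n} Z$, the proposition
  follows.
\end{proof}

\end{document}
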